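\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\MT}{\mathrm{MTSO}(2)}
\newcommand{\e}{\varepsilon}
\newcommand{\hI}{\widehat I}
\newcommand{\hA}{\widehat A}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}{Corollary}
\renewcommand{\thecorA}{\Alph{corA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Abelian covers and homological stability]{Abelian covers and homological stability for $\Out(F_n)$ and for closed surfaces}
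\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\ge 2$ there is an embedding $\Out(F_n)\hookrightarrow\Out(F_m)$, with $m>n$, that induces an isomorphism on integral homology throughout the stable range. This answers a question of Bridson and Vogtmann. The embeddings come from lifting the action of $\Out(F_n)$ to the mod $r$ homology cover of a graph, and we determine exactly which $r$ give an isomorphism: the answer is a condition on the Fermat quotients of $r$. We also prove that, with any given finite coefficients, Harer's stability isomorphisms for closed surfaces are induced by embeddings of mapping class groups.
\end{abstract}
\maketitle

\section{Introduction}

Homological stability is usually a statement about a chain of inclusions, as it is for symmetric groups, general linear groups and the groups $\Aut(F_n)$. The groups $\Out(F_n)$ and the mapping class groups of closed surfaces come with no such chain, and their homology groups are compared indirectly. Hatcher and Vogtmann \cite{HV,HVW} proved that if $m\ge n\ge 2i+4$, then each arrow in
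$$\Out(F_n)\longleftarrow\Aut(F_n)\longrightarrow\Aut(F_m)\longrightarrow\Out(F_m)$$
induces an isomorphism on $H_i(-;\Z)$. We call the composite the \emph{stability isomorphism}, and we call the degrees $i\le (n-4)/2$ the \emph{stable range}. In their problem list, Bridson and Vogtmann asked whether the detour through $\Aut(F_n)$ can be avoided \cite[Question 21]{BVlist}. \emph{Is there a homomorphism $\Out(F_n)\to\Out(F_m)$, with $m>n$, that is an isomorphism on homology in the stable range?} The purpose of this article is to show that there is.

Galatius \cite{Gal} proved that the stable homology is that of the symmetric groups. Thus it is finite in positive degrees, and it has $p$-torsion for every prime $p$, beginning in degree $2p-3$. A homomorphism of the required kind has to preserve all of this torsion, and there are few candidates. Extending a theorem of Bridson and Vogtmann \cite{BV}, Kielak \cite{Kie} showed that if $n\ge 6$ and $n<m<\binom n2$, then the image of any homomorphism $\Out(F_n)\to\Out(F_m)$ has order at most two. Such a homomorphism kills the stable group $H_2\cong\Z/2$.

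For much larger $m$, embeddings can be obtained from covering spaces. Let $r>1$, and let $N=F_n'F_n^r$ be the subgroup generated by commutators and $r$-th powers. It is free of rank $m=r^n(n-1)+1$. Bridson and Vogtmann \cite{BV} proved that
\begin{equation}\label{e:ses}
1\to F_n/N\to\Aut(F_n)/N\to\Out(F_n)\to 1
\end{equation}
splits if and only if $r$ is coprime to $n-1$; splittings for odd $r$ had been found by Bogopolski and Puga \cite{BP}. A splitting, followed by restriction of automorphisms to $N$, gives an embedding $\Out(F_n)\hookrightarrow\Out(N)\cong\Out(F_m)$. We call any map obtained in this way a \emph{covering embedding of level $r$}.

Our main theorem says which of these embeddings preserve the stable homology. For a prime $p$ that does not divide $r$, let
$$q_p(r)=\frac{r^{p-1}-1}{p}$$
be the Fermat quotient.

\begin{thmA}\label{t:A}
Let $k\ge 1$ and $n\ge 2k+4$. A covering embedding $\Out(F_n)\hookrightarrow\Out(F_m)$ of level $r$ induces an isomorphism on $H_i(-;\Z)$ for all $i\le k$ if and only if every prime $p\le (k+3)/2$ satisfies
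\begin{equation}\tag{$*_p$}
p\nmid r\qquad\text{and}\qquad 1+(n-1)\,q_p(r)\not\equiv 0 \pmod p .
\end{equation}
\end{thmA}

Condition $(*_p)$ holds if $r\equiv 1\pmod{p^2}$. Hence we may take any $r>1$ that is congruent to $1$ modulo $n-1$ and modulo the squares of the relevant primes.

\begin{corA}\label{c:A}
For every $n\ge 2$ there is an embedding $\Out(F_n)\hookrightarrow\Out(F_m)$, with $m>n$, that induces an isomorphism on integral homology throughout the stable range.
\end{corA}

The isomorphism in Theorem~\ref{t:A} need not be the one found by Hatcher and Vogtmann, but a stronger congruence on $r$ ensures that it is. We write $\pi_i^s$ for the $i$-th stable homotopy group of spheres, which is finite for $i>0$.

\begin{thmA}\label{t:B}
Let $k\ge 1$ and $n\ge 2k+4$, and suppose that $r>1$ is congruent to $1$ modulo $\operatorname{lcm}(1,\dots,n)\cdot\prod_{i=1}^k|\pi_i^s|$. Then every covering embedding of level $r$ induces the stability isomorphism on $H_i(-;\Z)$ for all $i\le k$.
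\end{thmA}

By iterating and passing to the direct limit, we obtain a group that plays the part of a stable outer automorphism group.

\begin{corA}\label{c:B}
There is an ascending chain $\Out(F_{n_1})<\Out(F_{n_2})<\cdots$ whose union has the integral homology of the infinite symmetric group in every degree.
\end{corA}

In the last part of the paper we consider the mapping class group $\Mod(S_g)$ of the closed oriented surface of genus $g$. Its homology is independent of $g$ in degrees $i\le (2g-2)/3$, by Harer's theorem \cite{Har} and its refinements \cite{Iv,Bol,RW}. Here too the comparison is indirect, passing through surfaces with boundary. Embeddings between mapping class groups of closed surfaces were constructed by Aramayona, Leininger and Souto \cite{ALS} using non-abelian covers. With abelian covers we can control the effect on homology.

\begin{thmA}\label{t:C}
For all $g\ge 2$ and $D\ge 1$ there are an integer $r>1$ with $r\equiv 1\pmod D$ and an embedding $\Mod(S_g)\hookrightarrow\Mod(S_h)$, where $h=r^{2g}(g-1)+1$, such that for every $i\le(2g-2)/3$:
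\begin{enumerate}
\item the induced map on $H_i(-;\Z[1/r])$ is an isomorphism;
\item the induced map on $H_i(-;\Z/D)$ is Harer's stability isomorphism.
\end{enumerate}
\end{thmA}

These embeddings are not isomorphisms on integral homology (Remark~\ref{r:H2}). We do not know whether some other homomorphism between mapping class groups of closed surfaces is an integral isomorphism in the stable range.

Our approach rests on the geometric picture of \cite{BV}, in which a splitting of \eqref{e:ses} is an action of $\Out(F_n)$ on a covering graph and is studied through the symmetries by which finite subgroups act. The stable homology is carried by a single finite subgroup, the symmetric group $\Sigma_n$, and the effect of an embedding on it depends only on the Euler characteristic of the covering graph in the Burnside ring of $\Sigma_n$. This reduces Theorem~\ref{t:A} to an equation in $p$-adic Burnside rings, which can be solved when $(*_p)$ holds. For surfaces we work instead with the whole universal bundle, and we show that for suitable $r$ the covering becomes trivial in stable cohomotopy.

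Two further ingredients have classical sources. The use of a map to $QS^0$ to detect the homology of $\Sigma_n$ inside $\Aut(F_n)$ goes back to Hatcher \cite{Hat}. The exponential operation $T\mapsto\mathrm{Map}(T,\Z/r)$ on finite sets is familiar from the work of Sullivan and Tornehave on the image of $J$; see \cite[Chapter VIII]{May}.

\section{Theorem~\ref{t:A}: Restatement and Discussion}\label{s:restate}

\subsection{Stable cohomotopy}
Let $QS^0=\Omega^\infty S^\infty$, and let $Q$ be the component of degree $0$. For a connected CW complex $Y$, the stable cohomotopy group $\pi^0(Y)=[Y,QS^0]$ is a commutative ring. Each $x\in\pi^0(Y)$ has a degree in $\Z$, and we regard
$$\bar x=x-\deg x$$
as a map $Y\to Q$. A finite covering $Y'\to Y$ has a class $[Y']\in\pi^0(Y)$, whose degree is the number of sheets. Disjoint unions and fibre products of coverings correspond to sums and products of classes.

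In particular, if $G$ is a finite group, there is a ring homomorphism from the Burnside ring $A(G)$ of finite $G$-sets to $\pi^0(BG)$. We use the same symbol for an element of $A(G)$ and its image. Let $[n]$ be the standard $\Sigma_n$-set and put
$$b_n=[n]-n\colon B\Sigma_n\to Q.$$
Let $\iota_n\colon\Sigma_n\to\Out(F_n)$ be given by permuting a basis. We rely on the following results.

\begin{enumerate}
\item[(S1)] The map $b_n$ is injective on $H_i(-;\Z)$ for all $i$, and bijective if $n>2i$ (Nakaoka \cite{Nak}; Barratt, Priddy and Quillen \cite{BaP}).
\item[(S2)] The map $\iota_n$ is an isomorphism on $H_i(-;\Z)$ if $n\ge 2i+4$ (Galatius \cite{Gal}, together with \cite{HV,HVW}).
\item[(S3)] Every non-zero class in $H^*(\Sigma_n;\F_p)$ restricts non-trivially to some elementary abelian $p$-subgroup (Quillen \cite{Qui}; see \cite[Chapter VI]{AM}).
\item[(S4)] The groups $\pi_i Q=\pi_i^s$ are finite for $i>0$. Their $p$-primary part vanishes for $i<2p-3$ and is $\Z/p$ for $i=2p-3$ (Serre).
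\end{enumerate}

We also need to know that highly divisible classes are invisible in homology with finite coefficients. The following lemma is proved in the appendix.

\begin{lemma}\label{l:cong}
Let $Y$ be a connected CW complex, let $Z$ be a connected infinite loop space, and let $f,y\colon Y\to Z$ be maps. Let $D,M,k$ be positive integers such that $D$ divides $\binom Mj$ for $1\le j\le k$. Then $f$ and $f+My$ induce the same map on $H_i(-;\Z/D)$ for all $i\le k$.
\end{lemma}

The hypothesis holds if $D=p$ is prime and $M=p^a>k$. It also holds if $D\cdot k!$ divides $M$, because $\binom Mj=\frac Mj\binom{M-1}{j-1}$.

\subsection{The Euler class of a family of graphs}
Let $E\to B$ be a fibration whose fibre has the homotopy type of a finite complex. Evaluating the Becker--Gottlieb transfer on $1\in\pi^0(E)$ gives a class $e(E)\in\pi^0(B)$. This class is natural under pullback and depends only on the fibre homotopy type of $E$ \cite{BG,Cl}. If a finite group $G$ acts on a finite graph $X$ without inverting any edge, then by additivity of the transfer \cite[IV.2 and V.1]{LMS},
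\begin{equation}\label{e:add}
e(X\times_GEG\to BG)=[\text{vertices of }X]-[\text{edges of }X].
\end{equation}

For $m\ge 2$, the fibre of $B\Aut(F_m)\to B\Out(F_m)$ is homotopy equivalent to a finite graph. Let $e_m$ be the class of this fibration, and define
$$\e_m=-\bar e_m\colon B\Out(F_m)\to Q.$$

\begin{lemma}\label{l:graph}
Let a finite group $G$ act without inversions on a finite connected graph $X$ of rank $m\ge 2$, inducing $\psi\colon G\to\Out(F_m)$. Then $\e_m\circ B\psi\simeq\bar\lambda$, where
$$\lambda=[\text{edges of }X]-[\text{vertices of }X]\in A(G).$$
\end{lemma}

\begin{proof}
Both $X\times_GEG$ and the pullback of $B\Aut(F_m)$ along $B\psi$ are classifying spaces for extensions of $G$ by $F_m$ with outer action $\psi$. Since $F_m$ has trivial centre, there is only one such extension. The two fibrations over $BG$ are therefore fibre homotopy equivalent, and \eqref{e:add} applies.
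\end{proof}

Taking $X$ to be the rose, we see that $\e_m\circ B\iota_m\simeq b_m$. By (S1) and (S2), it follows that $\e_m$ is an isomorphism on $H_i(-;\Z)$ when $m\ge 2i+4$. Moreover, for $m\ge n\ge 2i+4$,
\begin{equation}\label{e:stab}
\text{the stability isomorphism on $H_i$ is }(\e_m)_*^{-1}(\e_n)_* .
\end{equation}
Indeed, both maps carry $(\iota_n)_*z$ to $(\iota_m)_*z'$, where $z'$ is the image of $z\in H_i(\Sigma_n;\Z)$ in $H_i(\Sigma_m;\Z)$.

\subsection{The action on the covering graph}
For a finite $G$-set $T$, let $P_r(T)$ be the $G$-set of all maps $T\to\Z/r$.

Let $L_r$ be the covering of the $n$-rose that corresponds to $N=F_n'F_n^r$. Its vertex set is $(\Z/r)^n=P_r([n])$. For each vertex $v$ and each $j\in[n]$ it has an oriented edge $(v,j)$ from $v$ to $v+\mathbf e_j$. The preimage of $\iota_n(\Sigma_n)$ in $\Aut(F_n)/N$ is $(\Z/r)^n\rtimes\Sigma_n$, the group of all lifts to $L_r$ of the permutations of the petals. An element $(t,\sigma)$ acts by
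$$v\mapsto\sigma v+t,\qquad (v,j)\mapsto(\sigma v+t,\sigma j),$$
and it preserves the orientations of the edges. The induced outer action on $\pi_1L_r=N$ is restriction of automorphisms.

Now fix a splitting of \eqref{e:ses}, and let $\phi$ be the associated covering embedding. The splitting selects a complement to $(\Z/r)^n$ in this semidirect product, and hence an action of $\Sigma_n$ on $L_r$ that realizes $\phi\circ\iota_n$. Let $\lambda_\phi\in A(\Sigma_n)$ be the class of the edges minus the class of the vertices for this action.

\begin{proposition}\label{p:restate}
We have $\e_m\circ B\phi\circ B\iota_n\simeq\bar\lambda_\phi$. In particular, if $n\ge 2i+4$, then $\phi$ is an isomorphism on $H_i(-;\Z)$ if and only if $\bar\lambda_\phi\colon B\Sigma_n\to Q$ is. If $r$ is odd, then $\lambda_\phi$ is equal to
$$\lambda_n:=P_r([n])\cdot([n]-1).$$
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{l:graph}. The second follows because $\iota_n$ and $\e_m$ are isomorphisms on $H_i$.

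Conjugacy classes of complements are classified by $H^1(\Sigma_n;(\Z/r)^n)$. By Shapiro's lemma this group is $\mathrm{Hom}(\Sigma_{n-1},\Z/r)$, which is zero when $r$ is odd. In that case the action is conjugate to the linear one, whose vertex set is $P_r([n])$ and whose edge set is $P_r([n])\times[n]$.
\end{proof}

\subsection{The values of $r$ and $m$}
If $p$ divides $n-1$, then $(*_p)$ holds for every level $r$. Otherwise, since $q_p$ defines a surjective homomorphism $(\Z/p^2)^\times\to\Z/p$, the condition excludes one in $p$ of the residues that are prime to $p$. The choice $r=1+(n-1)\prod_p p^2$, with the product over the primes $p\le(n+2)/4$, is at most exponential in $n$. So in Corollary~\ref{c:A} we can arrange that $\log m=O(n^2)$.

\begin{example}
For $n=10$ the stable range is $i\le 3$, and the relevant primes are $2$ and $3$. A level $r$ must be coprime to $9$, so $(*_3)$ is automatic, while $(*_2)$ says that $r\equiv 1\pmod 4$. The covering embeddings of levels $2$, $4$ and $7$ are therefore not stable isomorphisms, but those of level $5$ are. Their target has rank $9\cdot 5^{10}+1$.
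\end{example}

\section{Proof of Theorem~\ref{t:A}: The conditions are sufficient}\label{s:suff}

In this section $p$ is a prime that satisfies $(*_p)$. We write $q=q_p(r)$ and $u=r^{p-1}=1+pq$. Our aim is to show that $\bar\lambda_n$ is injective on mod $p$ cohomology in the stable range. By (S3) this can be tested on elementary abelian groups, so we begin with their Burnside rings.

\subsection{An equation in the Burnside ring}
Let $V$ be a non-trivial elementary abelian $p$-group. For $H\le V$, the \emph{mark} $x\mapsto x_H$ is the ring homomorphism $A(V)\to\Z$ that counts $H$-fixed points. The marks embed $A(V)$ with finite index in $\prod_H\Z$.

Let $I\subset A(V)$ be the ideal of elements of degree $0$. It has a basis consisting of the elements $[V/K]-|V/K|$ with $K\ne V$. Put $\hA=A(V)\otimes\Z_p$ and $\hI=I\otimes\Z_p$, with their $p$-adic topologies. All the marks of an element of $\hI$ lie in $p\Z_p$. Thus $\hI$ is topologically nilpotent, and $1+\hI$ is a pro-$p$ group under multiplication.

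Since $P_r(T\sqcup T')=P_r(T)\times P_r(T')$, the formula
$$\theta\big([T]-|T|\big)=r^{-|T|}\,[P_r(T)]$$
defines a homomorphism $I\to 1+\hI$. It extends to a continuous homomorphism $\theta\colon\hI\to1+\hI$.

\begin{lemma}\label{l:marks}
For $x\in\hI$, the element $\theta(x)$ depends only on the marks $x_C$ at the subgroups $C$ of order $p$. For such $C$ we have $\theta(x)_C=u^{x_C/p}$.
\end{lemma}

\begin{proof}
Let $o_H\colon A(V)\to\Z$ be the additive map that counts $H$-orbits. The mark of $P_r(T)$ at $H$ is $r^{o_H(T)}$. An $H$-orbit of size $p^j$ in $T$ contributes $1-p^j$ to $o_H([T]-|T|)$, and this is divisible by $p-1$. Hence
$$\theta(x)_H=u^{o_H(x)/(p-1)}$$
for $x\in I$, and by continuity for $x\in\hI$. By the orbit-counting lemma,
$$o_H(x)=\frac1{|H|}\sum_{h\in H}x_{\langle h\rangle}.$$
The term with $h=1$ is $\deg x=0$, and every other $h$ has order $p$. This proves the first assertion. It also gives $o_C(x)=(p-1)x_C/p$, which proves the second.
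\end{proof}

Define $\Phi\colon\hI\to\hI$ by
$$\Phi(x)=\theta(x)\,(x+n-1)-(n-1).$$
By Lemma~\ref{l:marks}, for $C$ of order $p$ we have $\Phi(x)_C=f(x_C)$, where $f\colon p\Z_p\to p\Z_p$ is given by
$$f(p\tau)=u^\tau(p\tau+n-1)-(n-1).$$
The Fermat quotient enters through the next lemma.

\begin{lemma}\label{l:isom}
The map $f$ preserves $p$-adic distances.
\end{lemma}

\begin{proof}
For $\tau,\delta\in\Z_p$ we have
\begin{equation}\label{e:diff}
f(p\tau+p\delta)-f(p\tau)=p\,u^{\tau}\Big(\delta u^\delta+(p\tau+n-1)\,\frac{u^\delta-1}{p}\Big).
\end{equation}
Expanding $u^\delta=(1+pq)^\delta$ gives $(u^\delta-1)/p=\delta qw$, where
$$w=1+\sum_{j\ge2}\binom{\delta-1}{j-1}\frac{p^{j-1}}{j}\,q^{j-1}.$$
For $j\ge 2$ the number $p^{j-1}/j$ lies in $\Z_p$, and it lies in $p\Z_p$ if $p$ is odd. So $w\in\Z_p$, and $w\equiv1\pmod p$ if $p$ is odd.

The right side of \eqref{e:diff} is therefore $p\delta$ times an element that is congruent to $1+(n-1)qw$ modulo $p$. If $p$ is odd, this is a unit by $(*_p)$. If $p=2$, then $(*_2)$ says that $(n-1)q$ is even, and again it is a unit.
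\end{proof}

\begin{proposition}\label{p:onto}
The map $\Phi\colon\hI\to\hI$ is surjective.
\end{proposition}

\begin{proof}
Let $R\subset\prod_Cp\Z_p$ be the image of $\hI$ under the marks at the subgroups of order $p$, with the supremum metric. It is compact. Applying $f$ to each coordinate maps $R$ into itself, because $\Phi$ maps $\hI$ into itself. By Lemma~\ref{l:isom} this map preserves distances, and a distance-preserving map from a compact metric space to itself is onto.

Let $y\in\hI$. We have just shown that there is $x'\in\hI$ with $\Phi(x')_C=y_C$ for every $C$ of order $p$. Set
$$x=\theta(x')^{-1}(y+n-1)-(n-1)\in\hI .$$
Then $x_C=x'_C$ for every such $C$. By Lemma~\ref{l:marks} we have $\theta(x)=\theta(x')$, and hence $\Phi(x)=y$.
\end{proof}

\subsection{Detecting cohomology classes}
The solution found in Proposition~\ref{p:onto} can be approximated by a $V$-set, but that set may have far more than $n$ elements. So we keep $r$ fixed and consider the classes $\lambda_\ell=P_r([\ell])([\ell]-1)\in A(\Sigma_\ell)$ for all $\ell\ge n$.

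\begin{proposition}\label{p:inj}
If $n>2k$, then $\bar\lambda_n^*\colon H^i(Q;\F_p)\to H^i(\Sigma_n;\F_p)$ is injective for $0<i\le k$.
\end{proposition}

\begin{proof}
Fix $a$ with $p^a>k$, and let $\xi\in H^i(Q;\F_p)$ be non-zero. Multiplication by $r^n$ on $Q$ is an isomorphism on the $p$-primary homotopy groups, and hence on mod $p$ cohomology. By (S1) it follows that $(r^nb_n)^*\xi\ne0$. By (S3) there is an elementary abelian $p$-subgroup $V<\Sigma_n$ such that
$$(r^ny)^*\xi\neq0,$$
where $y\in I$ is the restriction of $[n]-n$ to $V$.

Proposition~\ref{p:onto} provides $x\in\hI$ with $\Phi(x)=y$. The elements $x_T=[T]-|T|$, where $T$ is a finite $V$-set, are dense in $\hI$, since they include all non-negative combinations of the basis of $I$. Choose $T$ so that
$$x_T\equiv x\quad\text{and}\quad\theta(x_T)\equiv\theta(x)\pmod{p^a\hA}.$$
Adding fixed points to $T$ does not change $x_T$. So we may assume that $\ell=|T|$ satisfies $\ell\ge n$ and $\ell\equiv n\pmod{(p-1)p^a}$. Then $r^\ell\equiv r^n\pmod{p^a}$.

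The set $T$ defines a homomorphism $V\to\Sigma_\ell$, along which $\lambda_\ell$ pulls back to
$$r^\ell\,\theta(x_T)(x_T+\ell-1)\ \equiv\ r^n\,\theta(x)(x+n-1)\ =\ r^n(y+n-1)\pmod{p^a\hA}.$$
The first and last expressions lie in $A(V)$, so they differ by an element of $p^aA(V)$. By Lemma~\ref{l:cong}, the restriction of $\bar\lambda_\ell^*\xi$ to $V$ is $(r^ny)^*\xi$. In particular, $\bar\lambda_\ell^*\xi\ne0$.

By (S1), restriction $H^i(\Sigma_\ell;\F_p)\to H^i(\Sigma_n;\F_p)$ is an isomorphism. The restriction of $\lambda_\ell$ to $\Sigma_n$ is
$$r^{\ell-n}P_r([n])\,\big([n]+\ell-n-1\big)\equiv\lambda_n\pmod{p^aA(\Sigma_n)}.$$
A second application of Lemma~\ref{l:cong} shows that $\bar\lambda_n^*\xi\ne0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:A}]
Since $k\ge1$, the hypothesis includes $(*_2)$. Thus $r$ is odd, and by Proposition~\ref{p:restate} it is enough to show that $\bar\lambda_n$ is an isomorphism on $H_i(-;\Z)$ for $i\le k$.

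By (S1), the spaces $B\Sigma_n$ and $Q$ have mod $p$ cohomology groups of the same finite dimension in each degree $i\le k$. If $p\le(k+3)/2$, then Proposition~\ref{p:inj} shows that $\bar\lambda_n$ is an isomorphism on these groups. If $p>(k+3)/2$, then the groups vanish for $0<i\le k$, by (S4) and the Hurewicz theorem.

So the mapping cone of $\bar\lambda_n$ has no reduced mod $p$ homology in degrees $\le k$, for any prime $p$. Its integral homology groups are finitely generated, so they too vanish in these degrees. It follows that $H_i(\Sigma_n;\Z)\to H_i(Q;\Z)$ is onto for $0<i\le k$. The two groups are finite of the same order, so the map is an isomorphism.
\end{proof}

\section{Proof of Theorem~\ref{t:A}: The conditions are necessary}\label{s:nec}

When $(*_p)$ fails, the failure can be seen on the first $p$-torsion class. Suppose that $n\ge 2(2p-3)+4$. By (S4) and the Hurewicz theorem, the $p$-primary part of $H_{2p-3}(Q;\Z)$ is $\Z/p$. The maps $\e_n$ and $\e_m$ identify it with the $p$-primary parts of $H_{2p-3}(\Out(F_n);\Z)$ and $H_{2p-3}(\Out(F_m);\Z)$.

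\begin{proposition}\label{p:first}
With these identifications, a covering embedding of level $r$ acts on $\Z/p$ as multiplication by
$$r^{\,n-p+1}\big(1+(n-1)q_p(r)\big)$$
if $p\nmid r$, and as zero if $p\mid r$.
\end{proposition}

\begin{proof}
Let $C<\Sigma_n$ be generated by a $p$-cycle $\sigma$. The restriction of $b_n$ to $C$ is $x=[C]-p$, where $[C]$ is the free orbit. The inclusion $C<\Sigma_p$ maps $H_{2p-3}(C;\Z)\cong\Z/p$ isomorphically onto the $p$-primary part of $H_{2p-3}(\Sigma_p;\Z)$. By (S1), therefore, $x_*$ maps $H_{2p-3}(C;\Z)$ isomorphically onto our group $\Z/p$.

Write the restriction of $\lambda_\phi$ to $C$ as $c[C]+c'$ with $c,c'\in\Z$. Then $\bar\lambda_\phi$ restricts to $cx$. Multiplication by $c$ on $Q$ acts as multiplication by $c$ on $\pi_{2p-3}Q$, and hence on $\Z/p$. By Proposition~\ref{p:restate}, $\phi$ acts on $\Z/p$ as multiplication by $c$.

It remains to compute $c$. The generator of $C$ acts on the vertices of $L_r$ by a map $v\mapsto\sigma v+t$. Its fixed set is either empty or a coset of the fixed subgroup of $\sigma$, so the number $\nu$ of fixed vertices is $0$ or $r^{n-p+1}$. The number of fixed edges is $\nu(n-p)$. Comparing the degree of $\lambda_\phi$ with its mark at $C$, we get
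$$pc=r^n(n-1)-\nu\,(n-p-1).$$
If $p\mid r$, then both terms on the right are divisible by $p^2$, because $n\ge p+1$. Thus $p\mid c$. If $p\nmid r$, then $\nu\equiv r^n\not\equiv0\pmod p$, so $\nu=r^{n-p+1}$ and
$$pc=r^{n-p+1}\big((n-1)(r^{p-1}-1)+p\big).$$
This is the required formula.
\end{proof}

If $p\le(k+3)/2$, then $2p-3\le k$. So if $(*_p)$ fails for such a prime, $\phi$ is not injective on homology in degree $2p-3\le k$. This completes the proof of Theorem~\ref{t:A}. \qed

\section{Theorem~\ref{t:B}: Recovering the stability isomorphism}\label{s:B}

Proposition~\ref{p:first} shows that a covering embedding can act on stable homology by a non-trivial automorphism. To rule this out we use the fact that $P_r([n])$ is a polynomial function of $r$.

\begin{lemma}\label{l:poly}
If $r\equiv1$ modulo $s\cdot\operatorname{lcm}(1,\dots,n)$, then $P_r([n])\equiv1$ modulo $sA(\Sigma_n)$.
\end{lemma}

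\begin{proof}
Let $\Omega_j$ be the $\Sigma_n$-set of maps $[n]\to\{0,1,\dots,j\}$ whose image contains $\{1,\dots,j\}$. Sorting the maps $[n]\to\Z/r$ by their sets of non-zero values gives
$$P_r([n])=\sum_{j=0}^n\binom{r-1}{j}[\Omega_j].$$
The set $\Omega_0$ is a point. For $1\le j\le n$, the coefficient $\binom{r-1}{j}=\frac{r-1}{j}\binom{r-2}{j-1}$ is divisible by $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The hypothesis implies that $r$ is odd and coprime to $n-1$. Let $s=\prod_{i=1}^k|\pi_i^s|$. By Lemma~\ref{l:poly} we have $\lambda_n=[n]-1+sy$ for some $y\in A(\Sigma_n)$, and so $\bar\lambda_n=b_n+s\bar y$.

Let $Y$ be the $k$-skeleton of $B\Sigma_n$. By the Atiyah--Hirzebruch spectral sequence, the group $[Y,Q]$ has a filtration whose quotients are subquotients of $H^i(Y;\pi^s_i)$ for $1\le i\le k$. It is therefore annihilated by $s$, and $\bar\lambda_n$ is homotopic to $b_n$ on $Y$. The homology of $Y$ maps onto that of $B\Sigma_n$ in degrees $i\le k$. Hence in these degrees
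$$(\e_m)_*\,\phi_*\,(\iota_n)_*=(\bar\lambda_n)_*=(b_n)_*=(\e_n)_*(\iota_n)_*.$$
Since $(\iota_n)_*$ is onto, the theorem follows from \eqref{e:stab}.
\end{proof}

For Corollary~\ref{c:B}, start with $n_1=6$ and apply Theorem~\ref{t:B} repeatedly, each time with $k=\lfloor(n_j-4)/2\rfloor$. In each degree the maps in the resulting direct system of homology groups are eventually the stability isomorphisms, and homology commutes with direct limits of groups. \qed

\section{Theorem~\ref{t:C}: Closed surfaces}\label{s:C}

Throughout this section $g\ge2$, $\pi=\pi_1S_g$ and $H=H_1(S_g;\Z)$. We write $\Aut^+(\pi)$ for the preimage in $\Aut(\pi)$ of $\Mod(S_g)<\Out(\pi)$, and we identify $\pi$ with the group of inner automorphisms.

\subsection{The embeddings}
The construction of \cite{BV} carries over to surfaces, with $2g-2$ in the role of $n-1$. The input is a theorem of Morita \cite{Mor}: there is a crossed homomorphism $\kappa\colon\Aut^+(\pi)\to H$ whose restriction to $\pi$ is $2g-2$ times the abelianization map.

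Let $r>1$ be coprime to $2g-2$, and let $s$ be the inverse of $2g-2$ modulo $r$. Then $\Aut^+(\pi)$ acts on $H/rH$ by the affine maps
\begin{equation}\label{e:affine}
\gamma\cdot v=\gamma_*v+s\,\kappa(\gamma).
\end{equation}
An element of $\pi$ acts as translation by its homology class. So $\pi$ acts transitively, and the stabilizer $\Gamma_r<\Aut^+(\pi)$ of $0$ fits into an exact sequence
$$1\to N_r\to\Gamma_r\to\Mod(S_g)\to1,$$
where $N_r=\pi'\pi^r$. The group $N_r$ is the fundamental group of a closed surface of genus $h=r^{2g}(g-1)+1$, and the outer action of this extension is a homomorphism
$$\phi_r\colon\Mod(S_g)\to\Mod(S_h).$$

As in \cite{BV}, uniqueness of roots shows that $\phi_r$ is injective. Suppose that $\gamma\in\Gamma_r$ acts on $N_r$ as conjugation by an element of $N_r$. After multiplying $\gamma$ by an element of $N_r$, we may assume that it fixes $N_r$ pointwise. Then $\gamma(w)^r=w^r$ for every $w\in\pi$, and so $\gamma=1$.

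By the Earle--Eells theorem \cite{EE}, smooth oriented $S_g$-bundles are classified by $B\Mod(S_g)$. The total space of the universal bundle is a classifying space for $\Aut^+(\pi)$. Thus \eqref{e:affine} defines a covering of this total space with $r^{2g}$ sheets. Regarded as a bundle over $B\Mod(S_g)$, the covering space is the $S_h$-bundle classified by $\phi_r$.

\subsection{Making the covering stably trivial}
The group $\Mod(S_g)$ has a classifying space with finite skeleta. Fix $k\ge1$, let $B$ be the $k$-skeleton, and let $E\to B$ be the restriction of the universal bundle. Let $E_r\to E$ be the restriction of the covering just described.

\begin{proposition}\label{p:trivial}
For every $M\ge1$ there is an integer $r>1$, coprime to $2g-2$ and congruent to $1$ modulo $M$, such that $[E_r]=r^{2g}$ in $\pi^0(E)$.
\end{proposition}

\begin{proof}
The space $E$ has the homotopy type of a finite connected complex. Hence $\pi^0(E)=\Z\oplus J$, where the ideal $J$ of classes of degree $0$ is finite and nilpotent. In particular, $1+J$ is a multiplicative group of order $|J|$.

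There are infinitely many primes $\ell$ congruent to $1$ modulo $M(2g-2)|J|$. Multiplication by such a prime is invertible on $J$, so
$$[E_\ell]=\ell^{2g}(1+x_\ell)\qquad\text{for some }x_\ell\in J.$$
Choose $|J|$ distinct primes of this kind for which $x_\ell$ takes the same value $x$, and let $r$ be their product. The Chinese remainder isomorphism $H/rH\cong\prod_{\ell\mid r}H/\ell H$ is equivariant for the actions \eqref{e:affine}. So $E_r$ is the fibre product over $E$ of the coverings $E_\ell$, and
$$[E_r]=\prod_{\ell\mid r}[E_\ell]=r^{2g}(1+x)^{|J|}=r^{2g}.\qedhere$$
\end{proof}

\subsection{The Madsen--Tillmann class}
For surfaces, the role of the Euler class is played by the class
$$\alpha(E)\in[B,\Omega^\infty\MT]$$
that Madsen and Tillmann \cite{MT} associate to a smooth bundle $E\to B$ of closed oriented surfaces. Let $Z$ be the component of $0$ in $\Omega^\infty\MT$. Subtracting a constant from the class of the universal bundle gives a map $\alpha_g\colon B\Mod(S_g)\to Z$.

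The theorem of Madsen and Weiss \cite{MW}, combined with the stability range of \cite{Bol,RW}, states that $\alpha_g$ is an isomorphism on $H_i(-;\Z)$ for $i\le(2g-2)/3$. These maps are compatible with stabilization, so Harer's isomorphism is $(\alpha_h)_*^{-1}(\alpha_g)_*$. The same statements then hold with any constant coefficients. The following lemma is proved in the appendix.

\begin{lemma}\label{l:cover}
Let $E\to B$ be a smooth bundle of closed oriented surfaces over a finite complex, and let $E'\to E$ be a finite covering. If $[E']\in\pi^0(E)$ is equal to an integer $d$, then $\alpha(E')=d\,\alpha(E)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Choose an integer $k\ge(2g-2)/3$, and apply Proposition~\ref{p:trivial} with $M=D\cdot k!$. Put $d=r^{2g}$. By Lemma~\ref{l:cover}, the maps $\alpha_h\circ B\phi_r$ and $d\,\alpha_g$ are homotopic on the $k$-skeleton of $B\Mod(S_g)$. Hence, in degrees $i\le k$ and with any constant coefficients,
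\begin{equation}\label{e:mult}
(\alpha_h)_*(\phi_r)_*=(d\,\alpha_g)_*.
\end{equation}

Multiplication by $d$ on $Z$ is an isomorphism on $\pi_*Z\otimes\Z[1/r]$. Since $Z$ is an infinite loop space, it is also an isomorphism on $H_*(Z;\Z[1/r])$. This proves (1).

For (2), write $d\,\alpha_g=\alpha_g+(d-1)\alpha_g$ and note that $D\cdot k!$ divides $d-1$. By Lemma~\ref{l:cong}, the right side of \eqref{e:mult} is equal to $(\alpha_g)_*$ when the coefficients are $\Z/D$.
\end{proof}

\begin{remark}\label{r:H2}
The space $Z$ is simply connected, with $\pi_2Z\cong\Z$. So for $g\ge4$, equation \eqref{e:mult} shows that $\phi_r$ acts on the stable group $H_2\cong\Z$ as multiplication by $r^{2g}$. The same multiplication by the degree of the covering occurs for graphs, but there the stable homotopy groups are finite, and a congruence on $r$ makes it the identity.
\end{remark}

\section{Appendix: Multiples and coverings in stable homotopy}

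The two lemmas that we postponed are applications of standard constructions. We give proofs of the precise forms that were used.

\begin{proof}[Proof of Lemma~\ref{l:cong}]
The $k$-skeleton of $Y$ carries all of its homology in degrees $\le k$, so we may assume that $\dim Y\le k$. The addition on $Z$ makes $\Sigma^\infty Z_+$ a commutative ring spectrum. Consider the cohomology ring
$$\Lambda=[\Sigma^\infty Y_+,\Sigma^\infty Z_+]$$
of $Y$ in the corresponding theory. A map $f\colon Y\to Z$ defines an element $\langle f\rangle=\Sigma^\infty f_+$ of $\Lambda$, and we have $\langle f+f'\rangle=\langle f\rangle\langle f'\rangle$ and $\langle0\rangle=1$.

Since $Z$ is connected, $\eta=\langle y\rangle-1$ restricts to zero on a point of $Y$. A connected complex of dimension at most $k$ is covered by $k+1$ open sets whose inclusions are null-homotopic, and therefore $\eta^{k+1}=0$. It follows that
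$$\langle f+My\rangle=\langle f\rangle(1+\eta)^M=\langle f\rangle+\sum_{j=1}^k\binom Mj\langle f\rangle\eta^j\equiv\langle f\rangle\pmod{D\Lambda}.$$
Each element of $\Lambda$ induces a homomorphism $H_i(Y;\Z/D)\to H_i(Z;\Z/D)$, and this assignment is additive. So it vanishes on $D\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cover}]
We first recall the definition of $\alpha(E)$. Choose a fibrewise smooth embedding $E\subset B\times\R^a$ over $B$, and let $\nu$ be its fibrewise normal bundle. The Pontryagin--Thom collapse is a map $c\colon B_+\wedge S^a\to\Th(\nu)$. The classifying map of the vertical tangent bundle induces a stable map $\gamma\colon\Th(\nu)\to\Sigma^a\MT$. The class $\alpha(E)$ is represented by $\gamma\circ c$.

A class $x\in\pi^0(E)$ is represented, for large $b$, by a fibrewise based self-map of $E\times S^b$ over $E$. Smash this map fibrewise with the fibrewise one-point compactification of $\nu$, and collapse the section at infinity. The result is a self-map $\mu(x)$ of $\Th(\nu)\wedge S^b$ whose stable homotopy class depends only on $x$. If $x$ is the integer $d$, we can represent it by a fixed self-map of $S^b$ of degree $d$, so $\mu(x)$ is stably $d$ times the identity.

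Let $\rho\colon E'\to E$ be the covering, and embed $E'$ in $E\times\R^b$ over $E$. By definition, $[E']$ is represented by the map that collapses each fibre $S^b$ onto a wedge of spheres, one for each point of $E'$ in that fibre, and then folds the wedge onto $S^b$. Thus $\mu([E'])$ is the composite
$$\Th(\nu)\wedge S^b\xrightarrow{\ t\ }\Th(\rho^*\nu)\wedge S^b\xrightarrow{\ \rho_*\ }\Th(\nu)\wedge S^b,$$
where $t$ is induced by the collapse and $\rho_*$ by the projection.

Now compute $\alpha(E')$ using the composite embedding $E'\subset E\times\R^b\subset B\times\R^{a+b}$. Its normal bundle is $\rho^*\nu\oplus\R^b$, and its collapse map is homotopic to $t\circ(c\wedge1)$. The vertical tangent bundle of $E'$ is pulled back from that of $E$, so the map to $\Sigma^{a+b}\MT$ is $(\gamma\wedge1)\circ\rho_*$. As stable maps, therefore,
$$\alpha(E')=\gamma\circ\mu([E'])\circ c .$$
When $[E']=d$, this is $d\,\alpha(E)$.
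\end{proof}

\end{document}
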